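# A Short Proof that Max-Leaves Spanning Tree is APX-hard for Cubic Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract**

MaxLeaf asks for a spanning tree with as many leaves as possible. Bonsma proved that this problem is APX-hard even for cubic graphs. We give a short proof of his theorem. From a cubic graph with $n$ vertices and independence number $\alpha$, we build a cubic graph whose maximum number of leaves is exactly $9n+\alpha$. Each vertex is represented by a 4-cycle, and the analysis counts the paths formed by the edges outside a spanning tree. The same reduction shows that Minimum Connected Dominating Set is APX-hard for cubic graphs.

## 1 Introduction

In the problem Maximum Leaf Spanning Tree (MaxLeaf), a connected graph is given, and a spanning tree with the largest number of leaves has to be found. The complementary problem Minimum Connected Dominating Set (MinCDS) asks for a smallest vertex set that induces a connected subgraph and contains a neighbor of every other vertex. We consider both problems on *cubic* graphs, in which all degrees equal 3. A *$\rho$-approximation algorithm* runs in polynomial time and finds a solution of value at least $\rho\cdot\mathrm{OPT}$ for a maximization problem, or at most $\rho\cdot\mathrm{OPT}$ for a minimization problem.

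For general graphs, MaxLeaf is APX-hard [5] and has a $1/2$-approximation algorithm [11]. A recent preprint [12] gives a ratio slightly above $2/3$. For cubic graphs, Bonsma and Zickfeld [3] obtained the ratio $2/3$. Lemke [7] proved NP-hardness for cubic graphs, and Reich [10] extended this to planar cubic graphs. The APX-hardness of Cubic MaxLeaf is due to Bonsma [2], and it has since served as a starting point for other reductions [8].

Bonsma's proof, the only one we know of, is a reduction from Maximum Independent Set in cubic graphs (Cubic MIS). It represents each vertex by a nine-vertex gadget, whose leaves are bounded by a case analysis. To build a good spanning tree, it uses a 3-coloring from Brooks' Theorem, an orientation defined by a parity rule, and a reachability argument that treats the color classes in turn. The two resulting bounds agree up to rounding. They turn a $(1-\epsilon)$-approximation for Cubic MaxLeaf into a $(1-141\epsilon)$-approximation for Cubic MIS.

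We show that a 4-cycle suffices as vertex gadget, and that with this gadget none of the above steps is needed. In a cubic graph, the edges outside a spanning tree form disjoint paths and cycles, and each path costs exactly one leaf. Every 4-cycle of our construction either consists of leaves or is responsible for a path of its own. The 4-cycles of the first kind correspond to an independent set. This gives an exact formula for the optimum, and the constant 141 drops to 37.

The outline of our construction is taken from [2]: one gadget per vertex, an auxiliary structure that connects all gadgets, subdivided edges, and a pendant subgraph at each vertex of degree 2. Expanding a vertex into a cycle is a standard operation (see e.g. [6]). The path count in Proposition 3 is an elementary degree count for which we claim no novelty; the case without paths appears in work of Hoffmann-Ostenhof, Noguchi and Ozeki [6]. Our contribution is the combination of this count with the 4-cycle gadget. The only outside result that the proof uses is the APX-hardness of Cubic MIS.

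Section 2 collects two basic facts on spanning trees, and Section 3 describes the reduction. Sections 4 and 5 translate solutions in the two directions, and Section 6 derives the hardness results.

## 2 Preliminaries

All graphs are finite and simple. We write $\ell(T)$ for the number of leaves of a tree $T$, and $\alpha(G)$ for the maximum size of an independent set of $G$. A cubic graph $G$ on $n$ vertices has $3n/2$ edges. It also satisfies $\alpha(G)\ge n/4$, because every vertex lies in or is adjacent to a maximum independent set. We reduce from the following result.

**Theorem 1 (Alimonti and Kann [1]; see also [4])** *Finding a maximum independent set in a cubic graph is APX-hard.*

The next proposition is the usual link between MaxLeaf and MinCDS.

**Proposition 2** *Let $H$ be a connected graph on at least three vertices, and let $L\subseteq V(H)$. There is a spanning tree of $H$ in which all vertices of $L$ are leaves if and only if $V(H)\setminus L$ is a connected dominating set. In particular, a cut vertex of $H$ is not a leaf of any spanning tree.*

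*Proof:* In a tree on at least three vertices, every leaf is adjacent to a non-leaf, and deleting any set of leaves results in a tree. Conversely, take a spanning tree of $H-L$, and join each vertex of $L$ to one of its neighbors outside $L$. □

**Proposition 3** *Let $T$ be a spanning tree of a cubic graph $H$ on $N$ vertices, and let $F=H-E(T)$. Then $F$ has maximum degree at most 2, and its vertices of degree 2 are exactly the leaves of $T$. If $p$ components of $F$ are paths with at least one edge, then*
$$\ell(T)=N/2+1-p.$$

*Proof:* The first statement holds because $d_F(x)=3-d_T(x)$ for every vertex $x$. So every component of $F$ that has an edge is a cycle or a path. A cycle has as many vertices of degree 2 as it has edges, and a path has one fewer. Hence $\ell(T)=|E(F)|-p$, where $|E(F)|=3N/2-(N-1)=N/2+1$. □

## 3 The Construction of a Cubic MaxLeaf Instance

**Construction** Let $G$ be a cubic graph on $n$ vertices. We build a graph $H$ in four steps (see Figure 1).

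1. Take a tree $B$ with $n-2$ vertices of degree 3 and $n$ leaves $b_v$, one for each $v\in V(G)$. For instance, start with a path on $n-2$ vertices, and attach leaves until all of these have degree 3.

2. For every $v\in V(G)$, add a 4-cycle $Q_v$. Its vertices are $q_v$ and the three vertices $q_{v,e}$, where $e$ is an edge of $G$ incident with $v$. Their cyclic order is arbitrary. Add the edge $q_vb_v$.

3. For every edge $e=uv$ of $G$, add a vertex $w_e$ adjacent to $q_{u,e}$ and $q_{v,e}$.

4. Call the vertices $b_v$ and $w_e$ *joints*. At this point the joints have degree 2, and all other vertices have degree 3. For every joint $x$, add a *cap*: a $K_4$ on new vertices $a_1,a_2,a_3,a_4$, in which the edge $a_1a_2$ is subdivided by a vertex $s$. Add the edge $xs$.

```
   ... ----o--------- ... ---------o---- ...
           |                       |
     cap--b_u                     b_v--cap
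           |                       |
          q_u         cap         q_v
         /   \         |         /   \
   ... -o     y-------w_e-------z     o- ...
         \   /                   \   /
           o                       o
           |                       |
```

Figure 1: The part of $H$ for an edge $e=uv$, with $y=q_{u,e}$ and $z=q_{v,e}$. The top row belongs to $B$.

The graph $H$ is connected and cubic, and can be built in polynomial time. It has $n+3n/2=5n/2$ joints, so its number of vertices is
$$N=(2n-2)+4n+\tfrac32n+5\cdot\tfrac52n=20n-2 .$$
Two further properties are immediate from the construction.

- **(P1)** Every joint is a cut vertex of $H$.
- **(P2)** Every vertex of $Q_v$ has exactly one neighbor outside $Q_v$, and this neighbor is a joint.

## 4 Obtaining an Independent Set from a Spanning Tree

A spanning tree has to omit an edge of every 4-cycle. The joints prevent a single path of omitted edges from serving two of these cycles.

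**Lemma 4** *Let $T$ be a spanning tree of $H$, and let $I$ be the set of all $v\in V(G)$ for which all four vertices of $Q_v$ are leaves of $T$. Then $I$ is an independent set of $G$, and $|I|\ge\ell(T)-9n$.*

*Proof:* Suppose that an edge $e=uv$ of $G$ has both ends in $I$. Then $q_{u,e}$ and $q_{v,e}$ are leaves of $T$. But deleting these two vertices from $H$ separates $w_e$ from $B$, which contradicts Proposition 2. So $I$ is independent.

Let $F$ and $p$ be as in Proposition 3, and consider a vertex $v\in V(G)\setminus I$. Since $T$ is acyclic, some edge of $Q_v$ belongs to $F$. Let $K_v$ be the component of $F$ that contains this edge.

By (P1) and Proposition 2, no joint is a leaf of $T$, so every joint has degree at most 1 in $F$. Thus, by (P2), a path of $F$ that leaves $Q_v$ ends immediately at a joint. It follows that $K_v$ contains only vertices of $Q_v$ and joints.

If $K_v$ were a cycle, it would contain no joint, so it would equal $Q_v$. All vertices of $Q_v$ would then be leaves of $T$, contradicting $v\notin I$. So $K_v$ is a path with at least one edge. It meets $Q_v$ and no other cycle $Q_u$, so different vertices $v\notin I$ give different paths. Therefore $p\ge n-|I|$. Proposition 3 with $N=20n-2$ now gives
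$$\ell(T)=10n-p\le 9n+|I|. \qquad\square$$

## 5 Obtaining a Spanning Tree from an Independent Set

In the other direction we list the leaves explicitly. The tree $B$ keeps the remaining vertices connected.

**Lemma 5** *If $I$ is an independent set of $G$, then $H$ has a spanning tree with at least $9n+|I|$ leaves.*

*Proof:* We may assume that $I$ is maximal. Then every vertex outside $I$ has a neighbor in $I$, so $G-I$ has maximum degree at most 2. Orient each of its components as a directed path or a directed cycle, so that every vertex is the tail of at most one edge. Since $I$ is independent, $G-I$ has $3n/2-3|I|$ edges.

Let $L$ consist of the following vertices of $H$:

- **(a)** the four vertices of $Q_v$, for every $v\in I$;
- **(b)** the vertex $q_{u,e}$, for every edge $e$ of $G-I$, where $u$ is the tail of $e$;
- **(c)** the vertices $a_2,a_3,a_4$ of every cap.

Then
$$|L|=4|I|+\left(\tfrac32n-3|I|\right)+3\cdot\tfrac52n=9n+|I|.$$
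By Proposition 2, it remains to check that $V(H)\setminus L$ is a connected dominating set.

It is dominating: by (P2), the vertices in (a) and (b) are adjacent to joints, and in a cap, $a_2$ is adjacent to $s$, while $a_3$ and $a_4$ are adjacent to $a_1$.

For connectivity, note that the tree $B$ is disjoint from $L$. We show that all other vertices of $H-L$ can be reached from $B$ within $H-L$.

- Let $v\in V(G)\setminus I$. At most one vertex of $Q_v$ lies in $L$, and $q_v\notin L$. So $Q_v-L$ is connected, and the edge $q_vb_v$ joins it to $B$.
- Let $e\in E(G)$. If $e$ has an end in $I$, let $v$ be its other end. Otherwise, let $v$ be the head of $e$. In both cases $v\notin I$ and $q_{v,e}\notin L$, so $w_e$ is reached through $Q_v-L$.
- All joints have now been reached. In the cap at a joint $x$, the two vertices outside $L$ are reached along the path $x,s,a_1$. □

## 6 Completing the Proof

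**Theorem 6** *Cubic MaxLeaf is APX-hard. More precisely, a $(1-\epsilon)$-approximation algorithm for Cubic MaxLeaf gives a $(1-37\epsilon)$-approximation algorithm for Cubic MIS.*

*Proof:* Let $G$ be a cubic graph on $n$ vertices, let $\alpha=\alpha(G)$, and construct $H$ as in Section 3. By Lemmas 4 and 5, the maximum number of leaves of a spanning tree of $H$ is
$$\mathrm{OPT}=9n+\alpha .$$
Since $n\le4\alpha$, we have $\mathrm{OPT}\le37\alpha$. From any spanning tree $T$ of $H$, Lemma 4 produces in polynomial time an independent set $I$ of $G$ with
$$\alpha-|I|\le \mathrm{OPT}-\ell(T).$$
These two inequalities say that the construction is an L-reduction [9], with constants 37 and 1. In particular, $\ell(T)\ge(1-\epsilon)\mathrm{OPT}$ implies $|I|\ge(1-37\epsilon)\alpha$. The result now follows from Theorem 1. □

The reduction also gives an explicit threshold. Let $\tau=n-\alpha$ be the minimum size of a vertex cover of $G$. A vertex covers three of the $3n/2$ edges, so $\tau\ge n/2$, and $\mathrm{OPT}=10n-\tau\le19\tau$. Hence, if $\ell(T)\ge(1-\epsilon)\mathrm{OPT}$, then $V(G)\setminus I$ is a vertex cover of size at most $(1+19\epsilon)\tau$. Chlebík and Chlebíková [4] showed that approximating Minimum Vertex Cover in cubic graphs within any constant factor below $100/99$ is NP-hard. So unless P=NP, Cubic MaxLeaf has no $(1-\epsilon)$-approximation algorithm with $\epsilon<1/1881$.

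**Corollary 7** *Cubic MinCDS is APX-hard.*

*Proof:* We use the same graph $H$. By Proposition 2, a minimum connected dominating set of $H$ has size
$$\gamma=N-\mathrm{OPT}=11n-2-\alpha\le43\alpha .$$
From any connected dominating set $D$ of $H$, we obtain in polynomial time a spanning tree with at least $N-|D|$ leaves. Lemma 4 then gives an independent set $I$ of $G$ with
$$\alpha-|I|\le\mathrm{OPT}-(N-|D|)=|D|-\gamma .$$
This is an L-reduction from Cubic MIS, with constants 43 and 1. □

## References

[1] P. Alimonti and V. Kann. Some APX-completeness results for cubic graphs. *Theoret. Comput. Sci.* 237:123–134, 2000.

[2] P. Bonsma. Max-leaves spanning tree is APX-hard for cubic graphs. *J. Discrete Algorithms* 12:14–23, 2012. arXiv:0912.0226.

[3] P. Bonsma and F. Zickfeld. A 3/2-approximation algorithm for finding spanning trees with many leaves in cubic graphs. *SIAM J. Discrete Math.* 25:1652–1666, 2011.

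[4] M. Chlebík and J. Chlebíková. Complexity of approximating bounded variants of optimization problems. *Theoret. Comput. Sci.* 354:320–338, 2006.

[5] G. Galbiati, F. Maffioli and A. Morzenti. A short note on the approximability of the maximum leaves spanning tree problem. *Inform. Process. Lett.* 52:45–49, 1994.

[6] A. Hoffmann-Ostenhof, K. Noguchi and K. Ozeki. On homeomorphically irreducible spanning trees in cubic graphs. *J. Graph Theory* 89:93–100, 2018. arXiv:1507.07689.

[7] P. Lemke. The maximum leaf spanning tree problem for cubic graphs is NP-complete. IMA Preprint Series 428, University of Minnesota, 1988.

[8] Y. Orlovich, K. Kukharenko, V. Kaibel and P. Skums. Scale-free spanning trees: complexity, bounds and algorithms. arXiv:2005.13703, 2020.

[9] C. H. Papadimitriou and M. Yannakakis. Optimization, approximation, and complexity classes. *J. Comput. System Sci.* 43:425–440, 1991.

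[10] A. Reich. Complexity of the maximum leaf spanning tree problem on planar and regular graphs. *Theoret. Comput. Sci.* 626:134–143, 2016.

[11] R. Solis-Oba. 2-approximation algorithm for finding a spanning tree with maximum number of leaves. In *ESA 1998*, LNCS 1461, pages 441–452.

[12] Z. Zhang and A. Zhang. Improved approximation algorithms for two spanning tree problems. arXiv:2612.16418, 2026.
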